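\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tail}{\mathrm{Tail}}
\newcommand{\data}{\mathtt{data}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\title[Harnack's inequality by comparison with cones]{Harnack's inequality for mixed local and nonlocal double phase functionals by comparison with cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mixed local and nonlocal functionals, double phase, Harnack's inequality, expansion of positivity}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Harnack inequality of Byun, Lee and Song for minimizers of functionals of the type
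\[
v\mapsto\int_{\R^n}\int_{\R^n}\frac{|v(x)-v(y)|^p}{|x-y|^{n+sp}}\,dxdy+\int_\Omega a(x)|Dv|^q\,dx,
\qquad 0<s<1<p\le q,\quad a\ge0 .
\]
The only competitors used are maxima of a minimizer and a cone. The proof needs no Caccioppoli inequality on nested balls, phase alternative, covering lemma, weak Harnack inequality or local maximum principle. We also recover their local boundedness and H\"older continuity theorems.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about minimizers of functionals that behave like
\begin{equation}\label{eq:model}
\iint_{\mathcal C_\Omega}\frac{|v(x)-v(y)|^p}{|x-y|^{n+sp}}\,dxdy+\int_\Omega a(x)|Dv|^q\,dx .
\end{equation}
Here $\Omega$ is a bounded domain in $\R^n$, $n\ge2$, the set $\mathcal C_\Omega$ consists of the pairs $(x,y)\in\R^n\times\R^n$ with at least one point in $\Omega$, and
\begin{equation}\label{eq:spq}
0<s<1<p\le q,\qquad 0\le a\in L^\infty(\Omega).
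\end{equation}
Since $a$ may vanish, either of the two terms can dominate, depending on the place, the scale and the size of $v$.

For local functionals with standard growth, Harnack's inequality for minimizers is due to DiBenedetto and Trudinger \cite{DT}. It was extended to double phase functionals in \cite{BCM}. The fractional case, where a tail of the negative part enters the inequality, was treated in \cite{DKP,Co}. For mixed problems with a nondegenerate local part, see \cite{GK,DM}. Byun, Lee and Song \cite{BLS} proved local boundedness, H\"older continuity and Harnack's inequality for \eqref{eq:model}.

Their proof of Harnack's inequality, the only one we know, follows the scheme of Cozzi \cite{Co}. A Caccioppoli inequality is obtained by hole filling. A measure estimate is then proved in several cases, according to which phase dominates at which level, and a De Giorgi iteration turns it into expansion of positivity. A version of the latter for small densities, which in \cite{Co} rests on the Krylov--Safonov covering lemma, gives a weak Harnack inequality. A second De Giorgi iteration gives a supremum bound in Orlicz form. A tail estimate and an interpolation join the two halves. Later work on neighbouring functionals \cite{DFZ,FZ} also passes through Caccioppoli inequalities and a separate supremum bound.

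Our proof has three steps.
\begin{itemize}
\item We compare $u$ with $\max\{u,\psi\}$, where $\psi$ is a cone. The gradient of the competitor is known wherever it differs from $u$, so there is no hole to fill. The energy of $(\psi-u)_+$ is bounded by the measure of its support (Lemma~\ref{lem:cone}).
\item We deduce expansion of positivity, for density $1/2$ only (Lemma~\ref{lem:grow}). At one level, chosen by the pigeonhole principle, both phases gain a large factor, so it does not matter which one dominates. Lowering the cone then gives a recursion for measures alone.
\item We apply this lemma to $u$ and to $\sup u-u$. On a small ball, either the supremum of $u$ drops by a fixed factor or it is controlled by the infimum. Summing a series gives Harnack's inequality.
\end{itemize}
Beyond basic properties of Sobolev functions, these steps quote only the Poincar\'e and Sobolev inequalities in $W^{1,1}$. The fractional Morrey inequality is used once, to interpret the hypothesis when $sp>n$.

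The ingredients have a history. Energy comparison with a barrier is the method of the density estimates in \cite{CC,SV}. Truncation by Lipschitz barriers in De Giorgi's method, and the favourable nonlocal term that it produces, appear in \cite{CCV}. Cozzi \cite{Co} used that term for minimizers, both to shrink level sets and to prove the tail estimate of \cite{DKP}; we use it for the same two purposes. The two steps of Lemma~\ref{lem:grow} are those of De Giorgi \cite{DG}, with the recursion in Stampacchia's form \cite{St}, and the coefficient is frozen as in \cite{BCM,BLS}. Deriving Harnack's inequality directly from growth lemmas goes back to Landis \cite{La}, Krylov and Safonov \cite{KS} and DiBenedetto \cite{DB}; see the survey \cite{DMV}. For homogeneous fractional De Giorgi classes, a proof without covering is given in \cite{CCMV}, as reported in \cite{CN}. Our contribution is the cone estimate for nondifferentiable mixed functionals, the simultaneous treatment of the phases, and the resulting reduction to one growth lemma. The theorems themselves belong to \cite{BLS}.

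\subsection{Assumptions and main results}
As in \cite{BLS}, let
\[
\E(v)\coloneqq\iint_{\mathcal C_\Omega}|v(x)-v(y)|^pK(x,y)\,dxdy+\int_\Omega a(x)F(x,Dv)\,dx,
\]
where $K$ is measurable and symmetric, $F$ is a Carath\'eodory function, and, for some $\Lambda>1$,
\begin{equation}\label{eq:KF}
\Lambda^{-1}\le|x-y|^{n+sp}K(x,y)\le\Lambda,\qquad
\Lambda^{-1}|\xi|^q\le F(x,\xi)\le\Lambda|\xi|^q .
\end{equation}
Conditions \eqref{eq:spq} and \eqref{eq:KF} are always in force. We assume neither convexity nor differentiability of $F$.

Let $\mathcal A(\Omega)$ be the set of measurable $v:\R^n\to\R$ with $v|_\Omega\in L^p(\Omega)$ and $\E(v)<\infty$. It is understood that such a $v$ is weakly differentiable in an open set containing $\{a>0\}$, and that the local integrand is zero where $a=0$. We write $v\in L^{p-1}_{sp}(\R^n)$ if $|v|^{p-1}(1+|x|)^{-n-sp}$ is integrable, and we put
\[
\tail(v;B)\coloneqq\int_{\R^n\setminus B}\frac{|v(y)|^{p-1}}{|y-z|^{n+sp}}\,dy
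\qquad\text{for a ball }B=B_r(z).
\]

\begin{definition}
A \emph{minimizer} is a function $u\in\mathcal A(\Omega)\cap L^{p-1}_{sp}(\R^n)$ such that $\E(u)\le\E(v)$ whenever $v=u$ a.e.\ outside $\Omega$.
\end{definition}

The following three statements correspond to \cite[Theorems 1.2--1.4]{BLS}.

\begin{theorem}[Local boundedness]\label{thm:bdd}
Let $sp\le n$, and let $q\le np/(n-sp)$ if $sp<n$. Then minimizers belong to $L^\infty_{\rm loc}(\Omega)$.
\end{theorem}

For the other two we require that, for some $\alpha\in(0,1]$,
\begin{equation}\label{eq:a}
|a(x)-a(y)|\le[a]_\alpha|x-y|^\alpha\qquad(x,y\in\Omega)
\end{equation}
and
\begin{equation}\label{eq:gap}
\begin{cases}
q\le sp+\alpha&\text{if }sp\le n,\\
q\le p+\frac{p\alpha}{n}+\frac{(s-1)pq}{n}&\text{if }sp>n.
\end{cases}
\end{equation}
For an open set $U\Subset\Omega$, let $\data(U)$ stand for $n,s,p,q,\Lambda,\alpha,[a]_\alpha$ and the number
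\[
\mathcal N(U)\coloneqq
\begin{cases}
\|u\|_{L^\infty(U)}&\text{if }sp\le n,\\
[u]_{W^{s,p}(U)}&\text{if }sp>n.
\end{cases}
\]

\begin{theorem}[H\"older continuity]\label{thm:hol}
Let $sp\le n$ and assume \eqref{eq:a} and \eqref{eq:gap}. If $u$ is a locally bounded minimizer and $\Omega'\Subset\Omega$ is open, then $u\in C^{0,\gamma}_{\rm loc}(\Omega')$ for some $\gamma=\gamma(\data(\Omega'))\in(0,1)$.
\end{theorem}

\begin{theorem}[Harnack's inequality]\label{thm:har}
Assume \eqref{eq:a} and \eqref{eq:gap}. Let $u$ be a minimizer with $u\ge0$ in $B_{2R}=B_{2R}(x_0)\Subset\Omega$. If $sp\le n$, suppose also that $u\in L^\infty(B_{2R})$. Then
\begin{equation}\label{eq:har}
\sup_{B_R}u\le c\inf_{B_R}u+c\left[R^{sp}\,\tail(u_-;B_{2R})\right]^{\frac1{p-1}} .
\end{equation}
For $R\le1$ the constant $c$ depends only on $\data(B_{2R})$. For $R>1$ it depends also on $R$.
\end{theorem}

\begin{remark}
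In \cite{BLS} the hypotheses of Theorem~\ref{thm:har} are imposed on the larger ball $B_{16R}$. The restriction $R\le1$ appears there in the lemmas but not in the statement of the theorem. Remark~\ref{rem:R} shows that the constant cannot be independent of $R$ for large $R$.
\end{remark}

Section~\ref{sec:2} fixes notation and records two elementary lemmas. Section~\ref{sec:3} contains the energy comparison and the proof of Theorem~\ref{thm:bdd}, which is not used afterwards. The cone estimate and expansion of positivity are in Section~\ref{sec:4}. Section~\ref{sec:5} derives Theorems~\ref{thm:hol} and~\ref{thm:har}.

\section{Preliminaries}\label{sec:2}

We write $v_\pm=\max\{\pm v,0\}$. Suprema, infima and oscillations are essential ones. The ball $\lambda B$ has the same centre as $B$ and $\lambda$ times its radius. The letter $c$ denotes a positive constant that may change at each occurrence. We set
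\[
d\mu\coloneqq\frac{dxdy}{|x-y|^{n+sp}},\qquad
[v]^p_{W^{s,p}(U)}\coloneqq\iint_{U\times U}|v(x)-v(y)|^p\,d\mu,\qquad
[v]\coloneqq[v]_{W^{s,p}(\R^n)} .
\]
If $u$ is a minimizer, then so are $u+\text{const}$ and $-u$, the latter for the integrand $F(x,-\xi)$. Moreover,
\begin{equation}\label{eq:scale}
\tilde u(x)=u(z+rx)\quad\text{is a minimizer with coefficient}\quad\tilde a(x)=r^{sp-q}a(z+rx),
\end{equation}
for a kernel and an integrand that satisfy \eqref{eq:KF} with the same $\Lambda$.

We use Poincar\'e's inequality in the form
\begin{equation}\label{eq:poin}
\int_{B_4}|f|\,dx\le c(n)\int_{B_4}|Df|\,dx
\qquad\text{if }f\in W^{1,1}(B_4),\quad|\{f=0\}|\ge\tfrac12|B_1| .
\end{equation}
We also recall the fractional embeddings \cite[Theorems 6.5, 6.9 and 8.2]{DPV}. One has $W^{s,p}(\R^n)\hookrightarrow L^m(\R^n)$ for $m=np/(n-sp)$ if $sp<n$, and for all $m\in[p,\infty)$ if $sp=n$. If $sp>n$, then
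\begin{equation}\label{eq:morrey}
\osc_{B_r}v\le c(n,s,p)\,r^{s-n/p}[v]_{W^{s,p}(B_r)} .
\end{equation}

\subsection{Useful lemmas}

\begin{lemma}\label{lem:alg}
There is $c=c(p)$ such that, for all $b\in\R$ and $t>0$,
\[
|b|^p+c^{-1}t\,(t+|b|)^{p-1}\le|b+t|^p+c\,t\,b_-^{p-1}.
\]
\end{lemma}

\begin{proof}
If $b\ge-t/3$, then $b+t\ge|b|+t/3$, and so
\[
|b+t|^p-|b|^p\ge(b+t)^{p-1}(b+t-|b|)\ge3^{-p}\,t\,(t+|b|)^{p-1}.
\]
If $b<-t/3$, then $t+|b|\le4b_-$, while convexity gives $|b|^p\le|b+t|^p+p\,t\,b_-^{p-1}$.
\end{proof}

The next inequalities are standard. For the argument proving the first, compare \cite[Lemma 6.1]{DPV}.

\begin{lemma}\label{lem:FK}
Let $w\ge0$ be measurable with compact support, and let $A=\{w>0\}$. Then
\[
\int w^p\,dx\le c\,|A|^{sp/n}[w]^p,\qquad
\int w^q\,dx\le c\,|A|^{q/n}\int|Dw|^q\,dx
\]
with $c=c(n,s,p,q)$. In the second inequality we assume $w\in W^{1,q}(\R^n)$.
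\end{lemma}

\begin{proof}
We may assume $|A|>0$. Choose $\rho$ with $|B_\rho|=2|A|$. For every $x$, the function $w$ vanishes on at least half of $B_\rho(x)$. Hence $[w]^p\ge|A|\rho^{-n-sp}\int w^p\,dx$, which is the first inequality. By the inequalities of H\"older and Sobolev,
\[
\int w^q\,dx\le|A|^{1/n}\|w^q\|_{L^{n/(n-1)}}\le c\,|A|^{1/n}\int w^{q-1}|Dw|\,dx .
\]
Another use of H\"older's inequality gives the second.
\end{proof}

\section{Energy comparison and local boundedness}\label{sec:3}

Minimality enters the proofs only through the following lemma.

\begin{lemma}\label{lem:comp}
Let $u$ be a minimizer, and let $0\le w\in\mathcal A(\Omega)$ have compact support in $\Omega$. Put
\[
v=u+w,\qquad A=\{w>0\},\qquad\bar w(x,y)=(w(x)-w(y))_+ .
\]
Then, with $c=c(p,\Lambda)$,
\begin{equation}\label{eq:comp}
\begin{split}
[w]^p+\iint\bar w\,|u(x)-u(y)|^{p-1}\,d\mu&+\int_Aa|Du|^q\,dx\\
&\le c\iint\bar w\,(v(x)-v(y))_+^{p-1}\,d\mu+c\int_Aa|Dv|^q\,dx .
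\end{split}
\end{equation}
\end{lemma}

\begin{proof}
If $w(x)>w(y)$, apply Lemma~\ref{lem:alg} with $t=\bar w(x,y)$ and $b=v(y)-v(x)$. Since $b+t=u(y)-u(x)$, we get
\[
|v(x)-v(y)|^p+c^{-1}\left(\bar w^p+\bar w\,|u(x)-u(y)|^{p-1}\right)
\le|u(x)-u(y)|^p+c\,\bar w\,(v(x)-v(y))_+^{p-1}.
\]
The pairs with $w(x)<w(y)$ are symmetric to these. If $w(x)=w(y)$, the increments of $u$ and $v$ agree. As for the local term, $Dv=Du$ a.e.\ outside $A$, and on $A$ we have
\[
F(x,Dv)+\Lambda^{-1}|Du|^q\le F(x,Du)+\Lambda|Dv|^q .
\]
Integrate these inequalities against $K$ and $a$ respectively, and note that $[w]^p=2\iint\bar w^p\,d\mu$. The result is $\E(v)+c^{-1}I\le\E(u)+cJ$, where $I$ is the left side of \eqref{eq:comp} and $J$ is the sum of the two integrals on its right side. Since $\E(u)$ is finite and $\E(u)\le\E(v)$, the claim follows.
\end{proof}

The next proof is De Giorgi's argument, with the hole filling of \cite{Wi,GG} carried out inside the same iteration. A reader interested only in Harnack's inequality may go on to Section~\ref{sec:4}.

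\begin{proof}[Proof of Theorem~\ref{thm:bdd}]
By \eqref{eq:scale} and the symmetry $u\mapsto-u$, it suffices to assume $B_2\Subset\Omega$ and to bound $u$ from below in $B_1$. In this proof, constants may depend on $\|a\|_{L^\infty}$ and $\tail(u;B_1)$. Let $m=np/(n-sp)$ if $sp<n$, and $m=q+1$ if $sp=n$. Then $m>p$, $m\ge q$ and $u\in L^m(B_2)$. For $k\ge0$ and $1\le\rho\le2$ put
\[
f_k=(u+k)_-,\qquad E(k,\rho)=\|f_k\|_{L^m(B_\rho)}^p+\int_{B_\rho}a|Df_k|^q\,dx .
\]

\textit{Step 1: An energy estimate.}
Let $1\le\rho<\sigma\le2$, $\ell=\sigma-\rho$ and $f=f_k$. Take a Lipschitz function $0\le\eta\le1$ with $\eta=1$ in $B_\rho$, $\eta=0$ outside $B_{\rho+\ell/2}$ and $|D\eta|\le2/\ell$. We use Lemma~\ref{lem:comp} with $w=\phi f$, where $\phi=\eta^p$.

Consider a pair $(x,y)$ with $\bar w>0$ and $v(x)>v(y)$. Then $\eta(x)>0$ and $f(x)>0$. Since $v\ge-k-(1-\phi)f$, with equality at $x$,
\[
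0<v(x)-v(y)\le e\coloneqq(1-\phi(y))f(y)-(1-\phi(x))f(x).
\]
With $X=p\,|\eta(x)-\eta(y)|f(y)$, direct expansion and convexity give
\[
\phi(x)\,e+(1-\phi(x))\,\bar w=(\phi(x)-\phi(y))f(y)\le\eta(x)^{p-1}X .
\]
Both terms on the left are nonnegative. Hence $\eta(x)e\le X$ and $\bar w\le\eta(x)^{p-1}(\bar w+X)$. For every $\ep>0$ it follows that
\[
\bar w\,e^{p-1}\le(\bar w+X)X^{p-1}\le\ep\bar w^p+c(\ep)\,\ell^{-p}|x-y|^pf(y)^p .
\]
We use this when $y\in B_\sigma$. When $y\notin B_\sigma$, we use instead $\bar w\,e^{p-1}\le f(x)|u(y)|^{p-1}$ and $|x-y|\ge\ell|y|/4$. On $A$ we also have $|Dv|\le(1-\phi)|Df|+cf/\ell$. Insert these bounds in \eqref{eq:comp}, absorb the term with $\ep$, and use $f^p\le f+f^q$. This gives
\begin{equation}\label{eq:b1}
[w]^p+\int_{B_\rho}a|Df|^q\,dx\le c\int_{B_\sigma\setminus B_\rho}a|Df|^q\,dx+c\,\ell^{-n-q}\int_{B_\sigma}(f+f^q)\,dx .
\end{equation}

\textit{Step 2: Iteration.}
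By the Sobolev embedding and Lemma~\ref{lem:FK}, the left side of \eqref{eq:b1} is at least $c^{-1}E(k,\rho)$. The first integral on the right is at most $E(k,\sigma)-E(k,\rho)$. If $k=h+\ell$ with $h\ge0$, then $E(k,\sigma)\le E(h,\sigma)$. Also $f_h\ge\ell$ on $\{f_k>0\}$, so that $f_k+f_k^q\le2\ell^{-m}f_h^m$. Rearranging, we find a fixed $\theta\in(0,1)$ such that
\[
E(h+\ell,\sigma-\ell)\le\theta E(h,\sigma)+c\,\ell^{-n-q-m}E(h,\sigma)^{m/p}.
\]
Let $\rho_i=1+\frac1{i+1}$, $k_i=k_0+2-\rho_i$ and $E_i=E(k_i,\rho_i)$. Then
\[
E_{i+1}\le\left(\theta+c\,(i+2)^{2(n+q+m)}E_i^{m/p-1}\right)E_i .
\]
Fix $\vartheta\in(\theta,1)$. Since $E_0\to0$ as $k_0\to\infty$, we can choose $k_0$ so that
\[
c\,(i+2)^{2(n+q+m)}(\vartheta^iE_0)^{m/p-1}\le\vartheta-\theta\qquad\text{for all }i\ge0 .
\]
By induction $E_i\le\vartheta^iE_0\to0$. Thus $u\ge-k_0-1$ in $B_1$.
\end{proof}

\section{Expansion of positivity}\label{sec:4}

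From now on we assume \eqref{eq:a} and \eqref{eq:gap}, and $u$ is a minimizer that is bounded in a ball $B^*\Subset\Omega$. When $sp>n$, boundedness follows from \eqref{eq:morrey}.

Let $\lambda=(s-n/p)_+$. In both of its cases, \eqref{eq:gap} is equivalent to $q-sp\le\alpha+\lambda(q-p)$. On a ball of radius $r$ inside $B^*$ we have $\osc a\le2[a]_\alpha r^\alpha$ and $\osc u\le c\,\mathcal N(B^*)r^\lambda$. Therefore
\begin{equation}\label{eq:L}
\Big(\osc_{B_r(z)}a\Big)\Big(\osc_{B_r(z)}u\Big)^{q-p}\le L\,r^{q-sp}
\qquad\text{for all }B_r(z)\subset B^*,
\end{equation}
where $L$ depends only on $\data(B^*)$ and an upper bound for the radius of $B^*$. We use \eqref{eq:a} and \eqref{eq:gap} only through \eqref{eq:L}. \emph{All constants in the proofs below depend only on $n,s,p,q,\Lambda$ and $L$.}

For a ball $B\subset B^*$ of radius $r$ we use the increasing function
\[
g_B(t)\coloneqq\frac{t^{p-1}}{r^{sp}}+\Big(\inf_Ba\Big)\frac{t^{q-1}}{r^q}\qquad(t\ge0)
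\]
from \cite{BLS}. Condition \eqref{eq:L} is preserved, with the same $L$, by $u\mapsto\pm u+\text{const}$ and by the scaling \eqref{eq:scale}. That scaling multiplies both $g_B$ and $\tail(\,\cdot\,;B)$ by the same factor. So we may normalize any one ball to be $B_6=B_6(0)$.

\begin{lemma}[Comparison with cones]\label{lem:cone}
Suppose that $u\ge0$ in $B_6\subset B^*$, and let $a_0=\inf_{B_6}a$. Let $k$ satisfy
\begin{equation}\label{eq:k}
0<k\le2\osc_{B_6}u,\qquad\tail(u_-;B_6)\le g_{B_6}(k).
\end{equation}
For $3\le\tau\le5$ put $\psi(x)=k(\tau-|x|)$, $w=(\psi-u)_+\chi_{B_6}$ and $A=\{w>0\}$. Then
\begin{equation}\label{eq:cone}
[w]^p+\|w\|_{L^1}\int_{\R^n}\frac{(u(y)-5k)_+^{p-1}}{(1+|y|)^{n+sp}}\,dy+a_0\int_A|Du|^q\,dx
\le c\,(k^p+a_0k^q)\,|A| .
\end{equation}
\end{lemma}

Here and below, terms with the factor $a_0$ are omitted when $a_0=0$. When $a_0>0$, we have $u\in W^{1,q}(B_6)$.

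\begin{proof}
Since $u\ge0$ in $B_6$, we have $A\subset B_5$ and $0\le w\le5k$. In particular $w\in\mathcal A(\Omega)$, and Lemma~\ref{lem:comp} applies. Note that $\bar w(x,y)=0$ unless $x\in A$.

If $x\in A$ and $u(y)>5k$, then $\bar w=w(x)$, $u(y)-u(x)\ge u(y)-5k$ and $|x-y|\le5(1+|y|)$. So the left side of \eqref{eq:cone} is at most $c$ times the left side of \eqref{eq:comp}.

We turn to the right side of \eqref{eq:comp}. For $x\in A$ we have $v(x)=\psi(x)$. If $y\in B_6$, then $v(y)\ge\psi(y)$, so $v(x)-v(y)\le k|x-y|$. By Young's inequality,
\[
\bar w\,(v(x)-v(y))_+^{p-1}\le\ep\bar w^p+c(\ep)\,k^p|x-y|^p .
\]
If $y\notin B_6$, then $\bar w\le5k$, $v(x)-v(y)\le5k+u_-(y)$ and $|x-y|\ge|y|/6$. Integrating, we obtain
\[
\iint\bar w\,(v(x)-v(y))_+^{p-1}\,d\mu\le\ep[w]^p+c(\ep)\,k^p|A|+c\,k\,\tail(u_-;B_6)\,|A| ,
\]
and $k\,\tail(u_-;B_6)\le k^p+a_0k^q$ by \eqref{eq:k}. Finally, $|Dv|=k$ a.e.\ in $A$. There \eqref{eq:k} and \eqref{eq:L} give
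\[
a|Dv|^q\le a_0k^q+\Big(\osc_{B_6}a\Big)k^{q-p}k^p\le a_0k^q+c\,k^p .
\]
Since $[w]<\infty$, we can take $\ep$ small and absorb $\ep[w]^p$.
\end{proof}

\begin{lemma}[Expansion of positivity]\label{lem:grow}
There is $\delta=\delta(n,s,p,q,\Lambda,L)\in(0,1/2)$ with the following property. Let $B$ be a ball with $6B\subset B^*$, let $u\ge0$ in $6B$, and let $t>0$. If
\[
|B\cap\{u\ge t\}|\ge\tfrac12|B|\qquad\text{and}\qquad\tail(u_-;6B)\le g_{6B}(\delta t),
\]
then $u\ge\delta t$ in $2B$.
\end{lemma}

\begin{proof}
Normalize so that $B=B_1$. Let $\delta=2^{-2N-2}$, with an integer $N\ge4$ to be chosen. The constants $c$ and $c_1$ below do not depend on $N$. If $\inf_{B_6}u\ge t/2$, there is nothing to prove. Otherwise $t\le2\osc_{B_6}u$, so every $k\in[\delta t,t]$ satisfies \eqref{eq:k}.

\textit{Step 1: A small sublevel set.}
For $k=2^{-j}t$ with $N\le j<2N$, the $N$ sets $B_4\cap\{k/2<u<k\}$ are disjoint. Fix one of these levels $k$ for which
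\[
S\coloneqq B_4\cap\{k/2<u<k\}\qquad\text{satisfies}\qquad|S|\le|B_4|/N .
\]
Let $Z=B_4\cap\{u\le k/2\}$, and apply Lemma~\ref{lem:cone} with this $k$ and $\tau=5$. Since $\psi\ge k$ in $B_4$, we have $S\subset A$ and $w\ge k/2$ in $Z$. Moreover, $u-5k\ge t/2\ge2^{N-1}k$ on half of $B_1$. So the second term in \eqref{eq:cone} is at least $c^{-1}2^{N(p-1)}|Z|k^p$.

If $a_0>0$, apply \eqref{eq:poin} to $f=\min\{(k-u)_+,k/2\}$ and use H\"older's inequality:
\[
k|Z|\le c\int_S|Du|\,dx\le c\,N^{-\frac{q-1}q}\Big(\int_A|Du|^q\,dx\Big)^{\frac1q}.
\]
Thus, whatever the value of $a_0$, \eqref{eq:cone} gives
\[
2^{N(p-1)}|Z|\cdot k^p+N^{q-1}|Z|^q\cdot a_0k^q\le c\,(k^p+a_0k^q).
\]
The coefficients of $k^p$ and $a_0k^q$ on the left cannot both exceed $c$. Hence
\begin{equation}\label{eq:Z}
|Z|\le c\,\big(2^{-N(p-1)}+N^{-\frac{q-1}q}\big).
\end{equation}

\textit{Step 2: Lowering the cone.}
Let $h=k/8\in[\delta t,t]$. For $i\ge0$ put
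\[
w_i=\big(h(3+2^{-i}-|x|)-u\big)_+\chi_{B_6},\qquad A_i=\{w_i>0\}.
\]
Then $A_i\subset A_0\subset Z$, and $w_i\ge2^{-i-1}h$ in $A_{i+1}$. If $a_0>0$, then also $|Dw_i|\le(|Du|+h)\chi_{A_i}$. Let $\kappa=sp/n$, which is smaller than $q/n$. By Lemma~\ref{lem:FK}, and then Lemma~\ref{lem:cone} with $h$ in place of $k$,
\begin{align*}
2^{-(i+1)q}(h^p+a_0h^q)|A_{i+1}|&\le\int(w_i^p+a_0w_i^q)\,dx\\
&\le c\,|A_i|^\kappa\Big([w_i]^p+a_0\int|Dw_i|^q\,dx\Big)\le c\,(h^p+a_0h^q)|A_i|^{1+\kappa}.
\end{align*}
That is, $|A_{i+1}|\le c_12^{iq}|A_i|^{1+\kappa}$. Define $\nu>0$ by $c_1\nu^\kappa=2^{-q/\kappa}$, and fix $N$ so large that the right side of \eqref{eq:Z} is at most $\nu$. By induction $|A_i|\le2^{-iq/\kappa}\nu\to0$. Every $A_i$ contains $B_2\cap\{u<h\}$, so $u\ge h\ge\delta t$ in $B_2$.
\end{proof}

\section{Proof of Theorems~\ref{thm:hol} and~\ref{thm:har}}\label{sec:5}

We keep the conventions of Section~\ref{sec:4}. Let $\delta$ be the constant of Lemma~\ref{lem:grow}, and put $\theta=1-\delta/2\in(1/2,1)$.

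\subsection{Proof of Theorem~\ref{thm:hol}}
Let $B^*=B_R(z)\Subset\Omega'$ with $R\le1$. Then \eqref{eq:L} holds with $L=L(\data(\Omega'))$. For $\ep\in(0,1/6]$ to be chosen, put $r_j=\ep^jR$, $B^j=B_{r_j}(z)$ and
\[
\omega_j=\theta^j\omega_0,\qquad\omega_0=2\|u\|_{L^\infty(B^0)}+\left[R^{sp}\,\tail(u;B^0)\right]^{\frac1{p-1}} .
\]
We may assume $\omega_0>0$. We claim that $\osc_{B^j}u\le\omega_j$ for all $j\ge0$. This is clear for $j=0$. Suppose it holds up to $j$, and let $m=\inf_{B^j}u$.

The functions $u-m$ and $m+\omega_j-u$ are nonnegative in $B^j$ and add up to $\omega_j$. So one of them, call it $v$, is at least $\omega_j/2$ on at least half of $B^{j+1}$. We have $v_-\le\omega_i\le2\omega_{i+1}$ in $B^i\setminus B^{i+1}$ for $i<j$, and $v_-\le|u|+\omega_0$ outside $B^0$. If $2^{p-1}\ep^{sp}\le1/2$, it follows that
\[
\tail(v_-;6B^{j+1})\le c\sum_{i=0}^j\frac{\omega_i^{p-1}}{r_i^{sp}}
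\le c\,\frac{\omega_j^{p-1}}{r_j^{sp}}\sum_{l=0}^\infty(2^{p-1}\ep^{sp})^l
\le c\,\ep^{sp}g_{6B^{j+1}}(\delta\omega_j/2),
\]
with $c$ independent of $\ep$ and $j$. Fix $\ep$ so that also $c\,\ep^{sp}\le1$. Lemma~\ref{lem:grow} gives $v\ge\delta\omega_j/2$ in $B^{j+1}$. Since $v\le\omega_j$ there, $\osc_{B^{j+1}}u\le\theta\omega_j$, and the claim follows.

Thus $\osc_{B_r(z)}u\le2\omega_0(r/R)^\gamma$ for $0<r\le R$, where $\gamma=\log\theta/\log\ep\in(0,1)$. For $z$ in a compact subset of $\Omega'$ we can keep $R$ fixed and $\omega_0$ bounded. Hence $u\in C^{0,\gamma}_{\rm loc}(\Omega')$.\qed

\subsection{Harnack's inequality}
The cone estimate also controls the tail of the positive part.

\begin{lemma}\label{lem:tail}
Let $u\ge0$ in a ball $B\subset B^*$, and let $M=\sup_Bu>0$. If $\inf_Bu\le M/2$ and $\tail(u_-;B)\le g_B(M)$, then $\tail(u_+;B)\le c\,g_B(M)$.
\end{lemma}

\begin{proof}
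Normalize so that $B=B_6$. Lemma~\ref{lem:cone} applies with $k=M$ and $\tau=5$, and then $w\ge M$ in $B_3$. The second term in \eqref{eq:cone} gives $\tail((u-5M)_+;B_6)\le c\,g_{B_6}(M)$. It remains to note that $u_+\le(u-5M)_++5M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:har}]
Let $x_0=0$ and $B^*=B_{2R}$, so that $L$ depends only on $\data(B_{2R})$ and $\max\{1,R\}$. Put
\[
T=\left[4^{n+sp}(2R)^{sp}\,\tail(u_-;B_{2R})\right]^{\frac1{p-1}},\qquad H=\inf_{B_R}u+T .
\]
The function $u_-$ vanishes in $B_{2R}$, and $|y-z|\ge|y|/4$ for $z\in B_{3R/2}$ and $y\notin B_{2R}$. Hence
\begin{equation}\label{eq:T}
\tail(u_-;B)\le\frac{T^{p-1}}{(2R)^{sp}}\le g_B(T)
\qquad\text{for every ball $B\subset B_{2R}$ centred in $B_{3R/2}$.}
\end{equation}

\textit{Step 1: Expansion of positivity for $u$.}
Let $\beta=\log_2(1/\delta)$. We claim that, for $z\in B_{3R/2}$, $0<r\le R/12$ and $t>0$,
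\begin{equation}\label{eq:median}
|B_r(z)\cap\{u\ge t\}|\ge\tfrac12|B_r|\quad\Longrightarrow\quad t\le c\,(R/r)^\beta H .
\end{equation}
Let $J=\lceil\log_2(R/r)\rceil+30$ and $y\in B_R$. Starting from $B_r(z)$, increase the radius to $R/12$, by a factor of at most $2$ at each step. Then move the centre along the segment to $y$ in $30$ equal steps. This gives balls
\[
B^0=B_r(z),\ B^1,\ \dots,\ B^J=B_{R/12}(y),\qquad B^{i+1}\subset2B^i,\quad6B^i\subset B_{2R},
\]
all centred in $B_{3R/2}$. If $\delta^Jt\ge T$, then \eqref{eq:T} lets us apply Lemma~\ref{lem:grow} to each ball in turn, and $u\ge\delta^it$ in $B^i$ for $1\le i\le J$. Since $y$ is arbitrary, $\inf_{B_R}u\ge\delta^Jt$ in this case. So in every case $\delta^Jt\le H$, which proves \eqref{eq:median}.

\textit{Step 2: Expansion of positivity for $\sup u-u$.}
We claim that
\begin{equation}\label{eq:iter}
\sup_{B_\rho}u\le\theta\sup_{B_\sigma}u+c\Big(\frac R{\sigma-\rho}\Big)^\beta H
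\qquad\text{for }R\le\rho<\sigma\le\tfrac32R .
\end{equation}
Fix $z\in B_\rho$. With $\ep\in(0,1)$ to be chosen, put
\[
B=B_{\sigma-\rho}(z)\subset B_\sigma,\qquad M=\sup_Bu,\qquad r=\frac{\ep(\sigma-\rho)}6\le\frac R{12}.
\]
If $M\le T$, or if $u\ge M/2$ on at least half of $B_r(z)$, then $M\le c\,(R/r)^\beta H$ by \eqref{eq:median}.

Otherwise $M>T$, and $v=M-u$ is at least $M/2$ on at least half of $B_r(z)$. In particular $\inf_Bu\le M/2$, so by \eqref{eq:T} Lemma~\ref{lem:tail} applies in $B$. Since $v\ge0$ in $B$ and $v_-\le u_+$,
\[
\tail(v_-;\ep B)\le\tail(u_+;B)\le c\,g_B(M)\le c\,\ep^{sp}g_{\ep B}(M)
\le c\,\ep^{sp}(2/\delta)^{q-1}g_{\ep B}(\delta M/2).
\]
The third inequality uses $q>sp$ and $\inf_Ba\le\inf_{\ep B}a$. Fix $\ep$ so that $c\,\ep^{sp}(2/\delta)^{q-1}\le1$. As $\ep B=6B_r(z)$, Lemma~\ref{lem:grow} applied to $v$ with $t=M/2$ gives $u\le\theta M$ in $B_r(z)$.

In both cases $\sup_{B_r(z)}u$ is bounded by the right side of \eqref{eq:iter}. Since $z\in B_\rho$ is arbitrary, \eqref{eq:iter} follows.

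\textit{Step 3: Summation.}
We finish with the absorption argument of \cite{GG}. Iterating \eqref{eq:iter} along the radii $\rho_i=\big(\frac32-\frac1{i+2}\big)R$, $i\ge0$, we get for every $j$
\[
\sup_{B_R}u\le\theta^j\sup_{B_{2R}}u+c\,H\sum_{i=0}^\infty\theta^i(i+3)^{2\beta}.
\]
The series converges and $u$ is bounded in $B_{2R}$. Letting $j\to\infty$ gives $\sup_{B_R}u\le cH$, which is \eqref{eq:har}.
\end{proof}

\begin{remark}\label{rem:R}
The dependence on $R$ for large $R$ cannot be removed. Consider \eqref{eq:model} with $p=q=2$, $1/2<s<1$, $\alpha=1$, $\Omega=B_{17}$ and $a=\lambda e^{-Nx_1}$, where $\lambda,N>0$. Take $0\le h\in C_c^\infty(\R^n)$ with $h=e^{Nx_1}$ in $\Omega$. Since $s>1/2$, the functions of finite energy that equal $h$ outside $\Omega$ form the set $h+W^{1,2}_0(\Omega)$. The minimizer $u_\lambda$ in this set satisfies $0\le u_\lambda\le\max h$, by truncation. As $\operatorname{div}(aDh)=0$ in $\Omega$, comparison with $h$ gives
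\[
\lambda\int_\Omega e^{-Nx_1}|D(u_\lambda-h)|^2\,dx\le[h]^2 .
\]
So $u_\lambda\to h$ in $L^2(\Omega)$ as $\lambda\to\infty$, and $\sup_{B_1}u_\lambda>e^N\inf_{B_1}u_\lambda$ for some $\lambda$. The functional is quadratic, so a multiple $u$ of $u_\lambda$ is a minimizer with $\|u\|_{L^\infty(B_2)}=1$. By \eqref{eq:scale}, $u(\cdot/R)$ is a minimizer in $B_{17R}$ with coefficient $R^{2-2s}a(\cdot/R)$. The Lipschitz constant of this coefficient is $R^{1-2s}[a]_1$, which is at most $1$ for large $R$. Thus $\data(B_{2R})$ is independent of $N$ and the tail in \eqref{eq:har} vanishes, while the constant must exceed $e^N$.
\end{remark}

\end{document}
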